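\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Th}{Theorem}
\newtheorem{De}{Definition}
\newtheorem{Lemma}{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gabg}{\mathcal{G}(g,\alpha,\beta)}

\begin{document}

\title{\bf Odd Gabor windows at density $n/(n-1)$.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Lyubarskii and Nes that an
  odd window $g\in M^1(\R)$ generates no Gabor frame when
  $\alpha\beta=\frac{n-1}{n}$. The proof works directly from the
  definition of a frame: we solve a linear system with more unknowns
  than equations and test the frame inequality on step functions built
  from the solution. No characterization of Gabor frames is used, and
  all $n$ are treated at once.
\end{abstract}

\section{Introduction}\label{S:I}
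A central question of Gabor analysis is to find, for a window
$g\in L^2(\R)$, the pairs $\alpha,\beta>0$ for which the system $\gabg$
of functions
\begin{equation*}
  g_{j,l}(t)=e^{2\pi i\beta lt}g(t-\alpha j),\qquad j,l\in\Z,
\end{equation*}
is a frame in $L^2(\R)$. These pairs make up the frame set
$\mathcal F(g)$.

For windows in the Feichtinger algebra $M^1$ the frame set lies in the
region $\alpha\beta<1$, and for the Gaussian it fills this region, see
\cite{G}. Lyubarskii and Nes \cite[Theorem~1]{LN} discovered that an odd
window always leaves gaps: for every odd $g\in M^1$,
\begin{equation}\label{not}
  (\alpha,\beta)\notin\mathcal F(g)\quad\text{whenever}\quad
  \alpha\beta\in\Big\{\frac12,\frac23,\frac34,\ldots\Big\}.
\end{equation}
They conjectured that the first Hermite function has no other gaps. This
was recently proved by Faulhuber and Petersen \cite{FP}; see also
\cite{LST,L}.

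The original proof of \eqref{not} applies the Zibulski--Zeevi theorem
\cite{ZZ} and bounds the rank of a matrix of Zak transforms by
exhibiting spanning sets for its rows, separately for even and odd $n$.
Faulhuber gave another argument for $\alpha\beta=\frac12$ \cite{F1} and
carried \eqref{not} over to non-separable lattices \cite{F2}.

The simplest earlier proof known to us, and the closest to ours, is due
to Ulanovskii and Zlotnikov \cite[Corollary~3.3]{UZ}. They assume in
addition that $g$ has stable shifts, deduce that certain periodizations
of $g$ are linearly independent, and, distinguishing two parities,
combine these into a non-zero function which vanishes on the lattice.
They conclude by the theorem that links Gabor frames to uniqueness sets
for shift-invariant spaces with bounded coefficients (see \cite{GRS}).
The stability assumption can be removed by a further appeal to Ron--Shen
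duality, as in \cite[Proposition~2.1]{L}.

In this article we prove \eqref{not} without any of these criteria. The
idea of solving a linear system for an even periodic sequence of
coefficients is that of \cite{UZ}. The difference is that we put the
coefficients into a test function for the frame inequality, rather than
into an element of a shift-invariant space. Then only the sequence has
to be non-zero, so stability, linear independence and duality play no
role. Its periodicity lets us replace the uniqueness theorem by
Parseval's identity and the expansion of one square. Moreover, the count
of unknowns and equations is done once for all $n$.

Section~\ref{S:II} records the single property of $M^1$ that we need.
Section~\ref{S:III} contains the proof, and Section~\ref{S:IV}
illustrates it with examples.

\section{Preliminaries}\label{S:II}
If $\gabg$ is a frame then, by definition, there is $A>0$ with
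\begin{equation}\label{lower}
  A\|f\|^2\le\sum_{j,l\in\Z}|\langle g_{j,l},f\rangle|^2,
  \qquad f\in L^2(\R).
\end{equation}
The upper frame inequality will not be used. Throughout, $\|\cdot\|$ is
the norm of $L^2(\R)$ or of $\ell^2(\Z)$.

\begin{De}
  A function $g\in L^2(\R)$ belongs to $M^1(\R)$ if
  \begin{equation*}
    V_\varphi g(y,\omega)=\int_\R g(t)\overline{\varphi(t-y)}\,
    e^{-2\pi i\omega t}\,dt
  \end{equation*}
  is integrable over $\R^2$ for every Schwartz function $\varphi$. It
  belongs to the Wiener space $W_0$ if it is continuous and
  \begin{equation}\label{W}
    \sum_{r\in\Z}\ \max_{ar\le t\le ar+a}|g(t)|<\infty
    \qquad\text{for every } a>0.
  \end{equation}
\end{De}

The following inclusion is standard (see \cite[ch.~12]{G}); we prove it
for completeness.

\begin{Lemma}\label{l:W}
  $M^1(\R)\subset W_0$.
\end{Lemma}
\begin{proof}
  Take $\varphi=1$ on $[-a,a]$ and put
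  $\Phi(y)=\int|V_\varphi g(y,\omega)|\,d\omega$, so that
  $\Phi\in L^1(\R)$. If $\Phi(y)<\infty$, Fourier inversion shows that
  on $[y-a,y+a]$ the function $g$ agrees almost everywhere with a
  continuous function bounded by $\Phi(y)$. Hence $g$ has a continuous
  representative, and the $r$-th term of \eqref{W} is at most
  $a^{-1}\int_{ar}^{ar+a}\Phi$.
\end{proof}

\section{Gabor systems with odd windows}\label{S:III}
\begin{Th}\label{th:main}
  Suppose that $g\in W_0$ is odd and that $\alpha\beta=\frac{n-1}{n}$
  for an integer $n\ge2$. Then $\gabg$ is not a frame in $L^2(\R)$. In
  particular, this holds for every odd $g\in M^1(\R)$.
\end{Th}
\begin{proof}
  The unitary dilation $f(t)\mapsto\beta^{-1/2}f(t/\beta)$ preserves
  $W_0$ and oddness, and it turns the parameters $(\alpha,\beta)$ into
  $(\alpha\beta,1)$. So we may assume that $\beta=1$ and
  $\alpha=p/n$, where $p=n-1$. For a bounded sequence
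  $c=(c_k)_{k\in\Z}$ put
  \begin{equation*}
    (Pc)_j=\sum_{k\in\Z}c_k\,g(k-\alpha j),\qquad j\in\Z.
  \end{equation*}
  All the points $k-\alpha j$ lie in $\frac1n\Z$, so the series
  converges absolutely by \eqref{W} with $a=1/n$. Since $\alpha n=p$,
  shifting $c$ by $p$ shifts $Pc$ by $n$. Since $g$ is odd, $P$ maps
  even sequences to odd ones. We proceed in three steps.

  \medskip\noindent{\bf a. \ }{\em There is a $p$-periodic sequence
    $c\ne0$ with $Pc=0$.}

  We look for $c$ even and $p$-periodic. Its values $c_k$ with
  $0\le k\le p/2$, that is, with
  \begin{equation*}
    0\le k<n/2,
  \end{equation*}
  can be chosen freely. The sequence $Pc$ is odd and $n$-periodic, so it
  is zero as soon as $(Pc)_j=0$ for
  \begin{equation*}
    0<j<n/2.
  \end{equation*}
  This homogeneous linear system has one more unknown than equations,
  and hence a non-zero solution.

  \medskip\noindent{\bf b. \ }{\em If \eqref{lower} holds, then
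    $A\|u\|^2\le\|Pu\|^2$ for every finitely supported sequence $u$.}

  Let $0<\eps<1/n$ and
  $f=\sum_k\overline{u_k}\,\mathbf 1_{[k,k+\eps]}$. Then
  \begin{equation*}
    \langle g_{j,l},f\rangle
    =\int_0^\eps e^{2\pi ilx}\sum_k u_k\,g(x+k-\alpha j)\,dx,
  \end{equation*}
  and by Parseval's identity on $[0,1]$ the inequality \eqref{lower}
  reads
  \begin{equation*}
    A\eps\|u\|^2\le\int_0^\eps\sum_j
    \Big|\sum_k u_k\,g(x+k-\alpha j)\Big|^2dx.
  \end{equation*}
  By \eqref{W} the series in $j$ converges uniformly on $[0,1/n]$, so
  the integrand is continuous. Divide by $\eps$ and let $\eps\to0$.

  \medskip\noindent{\bf c. \ }{\em The inequality of {\bf(b)}, applied
    to long pieces of $c$, rules out $A>0$.}

  Let $u^N=c\,\mathbf 1_{[0,Np)}$ consist of $N$ periods of the sequence
  from {\bf(a)}, and let $v=Pu^1$. Then $\|u^N\|^2=N\|u^1\|^2>0$, and
  $v\in\ell^1(\Z)$ by \eqref{W}. Both $u^N$ and $c$ are sums of shifts
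  of $u^1$ by multiples of $p$, whence
  \begin{equation*}
    (Pu^N)_j=\sum_{m=0}^{N-1}v_{j-mn},\qquad
    \sum_{m\in\Z}v_{j-mn}=(Pc)_j=0.
  \end{equation*}
  We apply {\bf(b)} to $u^N$ and expand the square:
  \begin{equation*}
    A\|u^1\|^2\le\frac1N\sum_j\Big|\sum_{m=0}^{N-1}v_{j-mn}\Big|^2
    =\sum_j\overline{v_j}\sum_{|m|<N}\Big(1-\frac{|m|}N\Big)v_{j-mn}.
  \end{equation*}
  Since $\sum_{j,m}|v_jv_{j-mn}|\le\|v\|_{\ell^1}^2$, dominated
  convergence shows that, as $N\to\infty$, the right-hand side tends to
  $\sum_j\overline{v_j}\sum_{m\in\Z}v_{j-mn}=0$. Thus \eqref{lower}
  holds for no $A>0$.

  The assertion about $M^1(\R)$ follows from Lemma~\ref{l:W}.
\end{proof}

The objects in this proof are classical. The matrix $P$ is the
pre-Gramian of Ron and Shen \cite{RS} at the origin, and {\bf(b)} is the
elementary half of their criterion at this one point. Step {\bf(c)} is
Fej\'er's averaging. Together, {\bf(b)} and {\bf(c)} are an instance of
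the principle that frame bounds survive sampling and periodization
\cite{J,S}. A constant null sequence serves a similar purpose for
rational windows in \cite[Section~5]{BKL}.

\section{Examples}\label{S:IV}
Nothing in this section is needed for Theorem~\ref{th:main}.

\medskip\noindent{\bf 1. \ }For $n=2$ the system in {\bf(a)} has one
unknown and no equations, so $c\equiv1$ serves for all odd windows. For
$n=3$ the sequence $c$ alternates between two values $c_0,c_1$, subject
to the single equation
\begin{equation*}
  c_0\sum_m g\big(2m+\tfrac23\big)=c_1\sum_m g\big(2m+\tfrac13\big).
\end{equation*}

\medskip\noindent{\bf 2. \ }The limit in {\bf(b)} uses the continuity of
$g$ and the limit in {\bf(c)} uses its decay. Neither assumption can be
omitted. For $\alpha<1$ the odd window
$g(t)=\operatorname{sign}(t)\,\mathbf 1_{[-\alpha/2,\alpha/2]}(t)$ has
compact support, and $\mathcal G(g,\alpha,1)$ is a tight frame by
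Parseval's identity. Its Fourier transform $\hat g$ is odd and
continuous, and $\mathcal G(\hat g,1,\alpha)$ is a tight frame as well.

\medskip\noindent{\bf 3. \ }The time shifts need not be equally spaced.
Let $p$ be a positive integer, and let $X=-X=X+p$ be a non-empty subset
of $\R$ with at most $p/2$ points in $(0,p/2)$. List $X$ in increasing
order as $(\xi_j)_{j\in\Z}$, so that $\xi_{j+n}=\xi_j+p$, where $n$ is
now the number of points per period. Replace $\alpha j$ by $\xi_j$ in the
proof. In {\bf(a)} there are $\lfloor p/2\rfloor+1$ unknowns and one
equation for each point of $X\cap(0,p/2)$, so a non-zero solution again
exists. Steps {\bf(b)} and {\bf(c)} are unchanged; the series converge by
\eqref{W}, because $X$ has at most $n$ points in each interval
$[t,t+1)$. Hence $\{e^{2\pi ilt}g(t-\xi):\xi\in X,\ l\in\Z\}$ is not a
frame for any odd $g\in W_0$. This gives \cite[Corollary~3.2(i)]{UZ}
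without the assumption of stable shifts.

\end{document}
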